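\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Bounded generation and rank]{Bounded generation without residual finiteness: torsion-free soluble groups of derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pyber and Segal proved in 2007 that a residually finite soluble group with bounded generation has finite rank, and they asked whether residual finiteness can be dropped. The question first becomes open in derived length three. We answer it positively for torsion-free groups of derived length three and, more generally, for torsion-free nilpotent-by-metabelian groups. Such a group is boundedly generated if and only if it is finitely generated and linear over $\Q$.

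This follows from a finiteness theorem for arbitrary boundedly generated groups: a normal subgroup with metabelian quotient has finite-dimensional first homology over $\Q$, and over $\F_p$ for all $p$ outside an explicit finite set. The proof compares transcendence degrees of fields generated by matrix entries. The question of Pyber and Segal remains open for general soluble groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A group $G$ has \defit{bounded generation (BG)} if $G=\langle g_1\rangle\cdots\langle g_r\rangle$ for some $g_1,\dots,g_r\in G$. It has \defit{finite rank} if there is a $d$ such that each of its finitely generated subgroups is generated by $d$ elements. In the basic soluble examples, the two properties go together.
\begin{itemize}
\item A polycyclic group has finite rank, and a series with cyclic factors exhibits it as a product of cyclic subgroups.
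\item The group $\Z[1/2]\rtimes\Z=\langle a,t\mid tat^{-1}=a^2\rangle$ has finite rank and equals $\langle t\rangle\langle a\rangle\langle t\rangle$.
\item The wreath product $\Z\wr\Z$ has infinite rank. It does not have BG, since its quotient $C_2\wr C_n$ has order $n2^n$ and exponent at most $2n$.
\end{itemize}

Kropholler showed that every finitely generated soluble group of finite rank has BG \cite{Kro}. Deducing structure from BG is more difficult, because nothing is assumed about the size of the exponents in a factorization $g=g_1^{\nu_1}\cdots g_r^{\nu_r}$. In a finite quotient the exponents are bounded for free. Working with finite quotients, Pyber and Segal proved the converse of Kropholler's theorem for \emph{residually finite} soluble groups \cite[Corollary 1.5]{PS}. In the same paper they asked:
\begin{quote}
\emph{Does every boundedly generated soluble group have finite rank?}
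\end{quote}

Finitely generated metabelian groups are residually finite \cite{Hall59}, as are finitely generated abelian-by-polycyclic groups \cite{Jat,Ros}. So the answer is positive for these groups, and hence for nilpotent-by-polycyclic groups. Wreath products were treated by Nikolov and Sury \cite{NS}. From derived length three on, however, a finitely generated torsion-free soluble group of infinite rank can have the same finite quotients as a group with BG (Example~\ref{ex:invisible}). Outside the soluble world there are even infinite simple groups with BG \cite{Mur}.

\subsection*{Soluble groups}
A group is \defit{nilpotent-by-metabelian} if it has a nilpotent normal subgroup with metabelian quotient. This includes all soluble groups of derived length at most three. Our first result settles the question for the torsion-free groups in this class.

\begin{theorem}\label{t:intro-tf}
For a finitely generated torsion-free nilpotent-by-metabelian group $G$, the following are equivalent.
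\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $G$ has bounded generation.
\item The group $G$ has finite rank.
\item The group $G$ embeds into $\GL_d(\Q)$ for some $d$.
\end{enumerate}
\end{theorem}

Thus residual finiteness is now a consequence of BG. For groups with torsion, we write $G_\tor$ for the largest normal torsion subgroup of $G$. We write $\pi(G)$ for the set of primes $p$ such that the quasicyclic group $C_{p^\infty}$ is a section of $G$.

\begin{theorem}\label{t:intro-torsion}
Let $G$ have bounded generation, and let $N\trianglelefteq G$ be nilpotent with $G/N$ metabelian.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $G$ has finite torsion-free rank. The quotient $G/G_\tor$ has finite rank and is linear over $\Q$.
\item The set $\pi(G/N)$ is finite. If $N$ has finite exponent, divisible by no prime in this set, then $N$ is finite and $G$ has finite rank.
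\end{enumerate}
\end{theorem}

Both results follow from Theorem~\ref{t:main}, in which $G$ need not be soluble. For instance, it shows that $G''/G'''$ has finite torsion-free rank for \emph{every} group $G$ with BG.

\begin{remark}
These results do not answer the question of Pyber and Segal in full. They say nothing about factors further down the derived series, and in derived length three they do not bound the rank of $G_\tor$. Section~\ref{sec:conclusion} describes where the method stops.
\end{remark}

\subsection*{Proofs}
In Section~\ref{sec:minimal} we reduce to a group $G$ with an abelian normal subgroup $K$ of infinite rank and a normal subgroup $B\supseteq K$ such that $B/K$ and $G/B$ are abelian. Let $s$ be the torsion-free rank of $G/B$. We construct a representation of $B$ by triangular $2\times2$ matrices, and evaluate it on the conjugates of an element $w\in K$ indexed by a box of radius $n$ in $\Z^s$. For generic $w$, the entries generate a field of transcendence degree $(2n+1)^s$. We show that a bounded product of powers can account for only $o(n^s)$.

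Corvaja, Rapinchuk, Ren, and Zannier exploit the fact that powers of finitely many diagonalizable matrices involve only a finitely generated multiplicative group \cite{CRRZ}. We use this observation in a weak form: it bounds the transcendence degree of the diagonal entries, whatever the exponents are. The main work concerns the other entries. Lemma~\ref{l:growth} controls them on simple modules by means of the Jacobson density theorem. Lemmas~\ref{l:top} and~\ref{l:thin} deal with the possibility that $G/K$ is not finitely presented. The theorem of Pyber and Segal is used to dispose of the residually finite quotients of $G$.

\section{Notions and Preliminaries}

We write $[a,b]=aba^{-1}b^{-1}$, so that
\begin{equation}\label{eq:comm}
[a,bc]=[a,b]\cdot b[a,c]b^{-1}\qquad\text{and}\qquad[ab,c]=a[b,c]a^{-1}\cdot[a,c].
\end{equation}
For an abelian group $\Lambda$, the subgroup of $m$-th powers is $\Lambda^m$. Throughout, $k$ is a prime field. If $K\trianglelefteq G$, then $H_1(K,k)=(K/K')\otimes k$ is a left $k[G/K]$-module under conjugation.

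A soluble group is \defit{minimax} if it has a finite subnormal series with cyclic or quasicyclic factors. Such a group $Q$ has finite rank, and $\pi(Q)$ is finite. The \defit{torsion-free rank} $r_0(G)$ of a soluble group is the sum of the numbers $\dim_\Q(C\otimes\Q)$ over the factors $C$ of an abelian series. We need the following known results.

\begin{theorem}\label{t:known}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{k:hall} A finitely generated metabelian group satisfies the maximal condition on normal subgroups and is residually finite \cite{Hall54,Hall59}.
\item\label{k:rank} A finitely generated soluble group of finite rank is minimax \cite{Rob} and has BG \cite{Kro}.
\item\label{k:ps} A residually finite soluble group with BG has finite rank \cite[Corollary 1.5]{PS}.
\item\label{k:rf} A soluble minimax group without quasicyclic subgroups is residually finite \cite[Chapter 5]{LR}.
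\item\label{k:linear} Let $G$ be finitely generated and soluble. If $r_0(G)<\infty$, then $G/G_\tor$ is linear over $\Q$. If $G$ is linear over $\Q$, then it has finite rank \cite[Chapters 3 and 5]{LR}.
\end{enumerate}
\end{theorem}

By \ref{k:hall}--\ref{k:ps}, a metabelian group with BG is minimax.

\begin{lemma}\label{l:index}
A normal subgroup $H$ of finite index in a group with BG has BG.
\end{lemma}

\begin{proof}
Let $G=\langle g_1\rangle\cdots\langle g_r\rangle$ and $m=(G:H)$. Write $h\in H$ as $\prod_i g_i^{e_i+m\nu_i}$ with $0\le e_i<m$, and put $u_i=g_1^{e_1}\cdots g_i^{e_i}$. Then $h=\prod_i(u_ig_i^mu_i^{-1})^{\nu_i}\cdot u_r$ and $u_r\in H$. So $H$ is a finite union of products of its cyclic subgroups. Concatenating these products gives the claim.
\end{proof}

\begin{lemma}\label{l:homology}
If $H$ is soluble minimax and $E$ is a finite-dimensional $kH$-module, then every $H_i(H,E)$ is finite-dimensional.
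\end{lemma}

\begin{proof}
By the Lyndon--Hochschild--Serre spectral sequence, we may assume that $H$ is cyclic or quasicyclic. The cyclic case is clear. A quasicyclic group acts trivially on $E$, because torsion subgroups of $\GL_d(k)$ are finite. Moreover, $H_i(C_{\ell^\infty},k)$ is a direct limit of spaces of dimension at most one.
\end{proof}

We also use two classical theorems of algebra.

\begin{theorem}[{Jacobson \cite[\S11]{Lam}}]\label{t:density}
Let $U$ be a simple module over a ring $\mathcal R$, and let $\Delta=\End_{\mathcal R}(U)$. If $u_1,\dots,u_N\in U$ are linearly independent over $\Delta$, then $(u_1,\dots,u_N)$ generates the $\mathcal R$-module $U^N$. In particular, if $\dim_\Delta U<\infty$, then $\mathcal R$ maps onto $\End_\Delta(U)$.
\end{theorem}

\begin{theorem}[{Artin \cite[Chapter VI, \S12]{Lang}}]\label{t:artin}
Let $x_1,\dots,x_n$ be homomorphisms from an abelian group to the additive group of an infinite field $F$. Suppose that they satisfy a nontrivial polynomial relation over $F$. In characteristic $0$, they are then linearly dependent over $F$. In characteristic $p>0$, the functions $x_i^{p^e}$ with $1\le i\le n$ and $e\ge0$ are linearly dependent over $F$.
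\end{theorem}

\begin{definition}
Let $A$ be an abelian normal subgroup of a group $Q$, and let $U$ be a $kQ$-module. An \defit{eigenfunctional} on $U$ is a pair $(x,\chi)$, consisting of a $k$-linear map $x\colon U\to F$ to a field $F\supseteq k$ and a homomorphism $\chi\colon A\to F^\times$, such that
\[
x(au)=\chi(a)x(u)\qquad\text{for all }a\in A,\ u\in U.
\]
It is \defit{nonzero} if $x\ne0$.
\end{definition}

We extend $\chi$ linearly to $kA$ and write $k(\chi)$ for the field generated by its values. Then
\begin{equation}\label{eq:char}
\trdeg_k k(\chi)\le r_0(A).
\end{equation}
For $q\in Q$, the formulas $x^q(u)=x(qu)$ and $\chi^q(a)=\chi(qaq^{-1})$ define another eigenfunctional.

\section{Statement of the Main Result}

\begin{theorem}\label{t:main}
Let $G$ be a group with BG, and let $K\trianglelefteq G$ with $G/K$ metabelian. Let $k=\Q$, or $k=\F_p$ with $p\notin\pi(G/K)$. Then $H_1(K,k)$ is finite-dimensional.
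\end{theorem}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{t:intro-torsion}]
The group $G/N$ is metabelian with BG, hence minimax. So $r_0(G/N)$ and $\pi(G/N)$ are finite. Each lower central factor of $N$ is a quotient of a tensor power of $N/N'$.

(1) Theorem~\ref{t:main} gives $r_0(N/N')<\infty$. Hence $r_0(G)<\infty$, and Theorem~\ref{t:known}\ref{k:linear} applies.

(2) Theorem~\ref{t:main} shows that $(N/N')\otimes\F_p$ is finite for each $p$ dividing the exponent of $N$. Hence $N/N'$ is finite, and so is $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro-tf}]
Since $G_\tor=1$, Theorem~\ref{t:intro-torsion} gives (a)$\Rightarrow$(c). The implications (c)$\Rightarrow$(b) and (b)$\Rightarrow$(a) are contained in parts \ref{k:linear} and \ref{k:rank} of Theorem~\ref{t:known}.
\end{proof}

The proof of Theorem~\ref{t:main} occupies Sections~\ref{sec:minimal}--\ref{sec:proof}.

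\section{Guiding Examples}

The examples in this section explain the shape of the argument and the restriction on $p$. They are not used in the proof.

\begin{example}[Finite quotients do not suffice]\label{ex:invisible}
Let $A=\Z[1/2]$. The group $Q=A\rtimes\Z$ acts on $\Q_2$ by translations and by multiplication by powers of $2$. Let $M$ be the group of locally constant, compactly supported functions $\Q_2\to\Z$. As a $\Z Q$-module, it is generated by the indicator function of $\Z_2$. So $G=M\rtimes Q$ is a finitely generated torsion-free group of derived length three and infinite rank.

A subgroup $A_0\le A$ of finite index is dense in $\Q_2$, so $[A_0,M]=[A,M]$. Hence every finite quotient of $G$ factors through $G/[A,M]$. Integration identifies $M/[A,M]$ with $\Z[1/2]$. Thus $G/[A,M]$ has finite rank, and $G$ has the same profinite completion as a group with BG. By Theorem~\ref{t:intro-tf}, the group $G$ itself does not have BG.
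\end{example}

\begin{example}[The module need not be finitely generated]
Let $Q=\Z[1/2]^2\rtimes\Z$, with a generator acting by $\operatorname{diag}(2,1/2)$. If $G$ is a free group of finite rank and $G/K\cong Q$, then the $\Q Q$-module $H_1(K,\Q)$ is not finitely generated \cite{BS}. So finite generation of $G$ does not by itself let us choose a maximal submodule by Zorn's lemma. This is why the proof of Proposition~\ref{p:choice} has two cases.
\end{example}

\begin{example}[The excluded primes]\label{ex:bad}
With the notation of Example~\ref{ex:invisible}, the cyclic $\F_2Q$-module $M/2M$ has no nonzero eigenfunctional. Indeed, each vector is fixed by some $2^n\Z$. So the values of $\chi$ would have $2$-power order, which forces $\chi=1$. Then $x$ is translation invariant. It vanishes, because every ball in $\Q_2$ is the disjoint union of two translates of a smaller ball.
\end{example}

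\section{A Minimal Counterexample}\label{sec:minimal}

From now on, suppose that Theorem~\ref{t:main} fails for some $G$, $K$, and $k$. By Theorem~\ref{t:known}\ref{k:hall}, we may enlarge $K$ until it is maximal among the normal subgroups with infinite-dimensional first homology over $k$. This does not enlarge $\pi(G/K)$. We then factor out the kernel of $K\to H_1(K,k)$. Writing $Q=G/K$, $\pi=\pi(Q)$, and $V=H_1(K,k)$, we arrive at the following situation.
\begin{itemize}
\item The group $Q$ is metabelian, minimax, and residually finite. The primes in $\pi$ are invertible in $k$.
\item The group $K$ is an additive subgroup of $V$ that spans $V$, and $\dim_kV=\infty$. In particular, $G$ is soluble.
\item If $K\subsetneq L\trianglelefteq G$, then $H_1(L,k)$ is finite-dimensional.
\end{itemize}

\begin{lemma}\label{l:core}
There is a submodule $V_1\subseteq V$ of finite codimension such that every nonzero quotient module of $V_1$ is infinite-dimensional and is acted on faithfully by $Q$.
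\end{lemma}

\begin{proof}
Let $V'\subseteq V$ be a submodule of finite codimension $d$. The group $G/(K\cap V')$ is an extension of a spanning subgroup of $k^d$ by $Q$. It is finitely generated and of finite rank, hence minimax. It has no quasicyclic subgroup: such a subgroup would map trivially to the residually finite group $Q$, and $k^d$ contains none. So $G/(K\cap V')$ is residually finite. It is therefore a quotient of the largest residually finite quotient of $G$, which has finite rank by Theorem~\ref{t:known}\ref{k:ps}. This bounds $d$. Choose $V_1$ with $d$ maximal. Then $V_1$ has no nonzero finite-dimensional quotient.

Let $U\ne0$ be a quotient of $V_1$, and let $H=L/K$ be the kernel of the action of $Q$ on $U$. Then $H_0(H,V_1)$ is infinite-dimensional. Consider the exact sequences
\begin{gather*}
H_1(H,V/V_1)\to H_0(H,V_1)\to H_0(H,V),\\
H_2(H,k)\to H_0(H,V)\to H_1(L,k).
\end{gather*}
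The terms on the left are finite-dimensional by Lemma~\ref{l:homology}. So $H_1(L,k)$ is infinite-dimensional, and $L=K$.
\end{proof}

Fix such a $V_1$, and fix a maximal abelian subgroup $A\le Q$ containing $Q'$. Then $A$ is normal and equal to its own centralizer. So $T=Q/A$ is a finitely generated abelian group acting faithfully on $A$. All eigenfunctionals below refer to this $A$.

\begin{lemma}\label{l:infinite}
The group $T$ is infinite, and $A$ is not a torsion group.
\end{lemma}

\begin{proof}
Suppose that $T$ is finite. Then $Q$ is virtually abelian, so $Q$ is finitely presented and $kQ$ is noetherian. Hence $V$ and $V_1$ are finitely generated modules, and $V_1$ has a simple quotient. By Clifford's theorem and the Nullstellensatz, this quotient is finite-dimensional. This contradicts Lemma~\ref{l:core}.

If $A$ were a torsion group, it would be finite, being minimax and residually finite. Then $T$ would be finite too.
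\end{proof}

\begin{lemma}\label{l:distinct}
Let $(x,\chi)$ be a nonzero eigenfunctional on $V_1$. Then the characters $\chi^q$, for $qA\in T$, are pairwise distinct. If $k=\F_p$, then the characters $(\chi^q)^{p^e}$, for $qA\in T$ and $e\ge0$, are pairwise distinct as well.
\end{lemma}

\begin{proof}
If $\chi^u(a)=1$ for all $u\in Q$, then $a$ acts trivially on the nonzero module $V_1/\bigcap_u\ker x^u$, and so $a=1$. Thus the characters $\chi^u$ separate the points of $A$.

Since the Frobenius map is injective, a coincidence among the characters in the statement takes the form $\chi^q=(\chi^{q'})^m$. Here $m=1$, or $k=\F_p$ and $m$ is a power of $p$. Evaluating at $uau^{-1}$ and using that $T$ is abelian, we get $\chi^u(qaq^{-1})=\chi^u(q'a^mq'^{-1})$ for all $u\in Q$. Hence
\[
qaq^{-1}=q'a^mq'^{-1}\qquad\text{for all }a\in A.
\]
If $m>1$, then $A=A^p$. By Lemma~\ref{l:infinite}, the group $A$ then maps onto a nonzero $p$-divisible subgroup of $\Q$, contradicting $p\notin\pi$. So $m=1$, and $qA=q'A$ by faithfulness.
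\end{proof}

Write $T=\Z^s\times T_0$ with $s\ge1$ and $T_0$ finite. For $q\in Q$, let $|q|$ be the maximum norm of the $\Z^s$-component of $qA$. Put $R=kA$. Since $A$ is minimax, we may fix a finitely generated subgroup $\Lambda\le A$ such that $A/\Lambda$ is a $\pi$-torsion group. A \defit{$\pi$-number} is a positive integer all of whose prime factors lie in $\pi$.

\section{Eigenfunctionals and Their Growth}

We start with two sources of eigenfunctionals.

\begin{lemma}\label{l:exist}
A $kQ$-module $U\ne0$ has a nonzero eigenfunctional in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every vector of $U$ is fixed by $\Lambda^m$ for some $\pi$-number $m$.
\item The module $U$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a prime ideal $P$ of $R$ and an $N\ge1$ with $U_P\ne0$ and $P^NU_P=0$. Then $U_P/PU_P$ is a nonzero vector space over $F=R_P/PR_P$, spanned by the image of $U$. Any nonzero linear form on it gives an eigenfunctional.

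(1) Choose any $P$ with $U_P\ne0$. Each ring $k[A/\Lambda^m]$ is a directed union of finite products of fields, so its localizations at primes are fields. Hence $PU_P=0$.

(2) The ring $R$ is obtained from $k\Lambda$ by repeatedly adjoining an $\ell$-th root of a unit, with $\ell\in\pi$. So $R$ is integral over $k\Lambda$, and its fiber rings over $k\Lambda$ are reduced of dimension zero. Consequently,
\begin{equation}\label{eq:unram}
P'R_{P'}=(P'\cap k\Lambda)R_{P'}\qquad\text{for every prime $P'$ of $R$.}
\end{equation}

Let $u$ generate $U$, let $I\subseteq R$ be its annihilator, and put $J=I\cap k\Lambda$. Choose $N$ with $(\sqrt J)^N\subseteq J$. By integrality, $R/I$ and $k\Lambda/J$ have the same finite Krull dimension $d$. Choose a prime $P\supseteq I$ with $\dim R/P=d$. Then $U_P\ne0$.

Since $U=\sum_qRqu$, it remains to show $P^N(Rqu)_P=0$ for each $q\in Q$. Equivalently, we need $P'^N(R/I)_{P'}=0$ for $P'=q^{-1}Pq$. This is clear if $I\not\subseteq P'$. Otherwise $\mathfrak p=P'\cap k\Lambda$ contains $J$, and $\dim k\Lambda/\mathfrak p=\dim R/P'=d$. So $\mathfrak p$ is minimal over $J$, and $\mathfrak p^N(k\Lambda)_{\mathfrak p}\subseteq J(k\Lambda)_{\mathfrak p}$. Now \eqref{eq:unram} gives $P'^NR_{P'}\subseteq IR_{P'}$.
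\end{proof}

The next lemma shows that these two cases are all we need.

\begin{lemma}\label{l:top}
There is a finitely generated submodule $V_0\subseteq V$ such that every vector of $V/V_0$ is fixed by $\Lambda^m$ for some $\pi$-number $m$.
\end{lemma}

\begin{proof}
Let $X$ be a finite symmetric generating set of $G$. Choose a $\pi$-number $m$ with $g\Lambda^mg^{-1}\subseteq\Lambda$ for all $g\in X$. Let $b_1,\dots,b_d\in G$ lift a generating set of $\Lambda$, and put $H=\langle b_1,\dots,b_d\rangle$. Since $\Lambda$ is finitely presented, $H\cap K$ is the normal closure in $H$ of a finite set. For $g\in X$ and $1\le i\le d$, choose $\kappa_{g,i}\in K$ with $gb_i^mg^{-1}\in\kappa_{g,i}H$. Let $V_0$ be generated by $H\cap K$ and the $\kappa_{g,i}$. It is a finitely generated module.

Denote images in $G/(K\cap V_0)$ by bars. Then $\bar H\cap\bar K=1$, the group $\bar H\cong\Lambda$ is abelian, and $\bar g\bar H^m\bar g^{-1}\subseteq\bar H$ for $g\in X$. Let $w\in K$ be a product of $l$ elements of $X$. Induction on word length gives $\bar w\bar H^{m^l}\bar w^{-1}\subseteq\bar H$. Hence
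\[
[\bar w,\bar H^{m^l}]\subseteq\bar H\cap\bar K=1.
\]
So $\Lambda^{m^l}$ fixes the image of $w$ in $V/V_0$. The claim follows because $K$ spans $V$.
\end{proof}

For a finite-dimensional subspace $E$ of a $kQ$-module, let
\[
E_n=\sum_{|q|\le n}qE.
\]
This is an $R$-module with $|T_0|(2n+1)^s\dim E$ generators. On a simple module, an eigenfunctional sees only a vanishing proportion of them.

\begin{lemma}\label{l:growth}
Let $U$ be a simple quotient of $V_1$, and let $E\subseteq U$ be a finite-dimensional subspace. For every eigenfunctional $(x',\chi')$ on $U$, the $k(\chi')$-span of $x'(E_n)$ has dimension $o(n^s)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Delta=\End_{kQ}(U)$, and let $\mathcal E$ be the image of $kQ$ in $\End_k(U)$. We first show that $\dim_\Delta U=\infty$.

Fix a nonzero eigenfunctional $(x,\chi)$ on $U$, using Lemma~\ref{l:exist}. Suppose that $\sum_ir_iq_i$ annihilates $U$, where $r_i\in R$ and the cosets $q_iA$ are distinct. Applying $x^q$ gives
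\[
\sum_i\chi^q(r_i)\,x^{qq_i}=0\qquad\text{for all }q\in Q.
\]
The functionals $x^{qq_i}$ are nonzero and have distinct characters by Lemma~\ref{l:distinct}, so they are linearly independent. Thus $\chi^q(r_i)=0$ for all $q$, and $r_iU\subseteq\bigcap_q\ker x^q=0$. It follows that the $T$-grading of $kQ$ descends to $\mathcal E$.

Coarsen it to a $\Z$-grading by means of an epimorphism $T\to\Z$, and let $q\in Q$ have degree one. For $0\ne e\in\mathcal E$, the product $(1-q)e$ has at least two nonzero homogeneous components. It is therefore neither $0$ nor $1$. In a matrix ring over a division ring, every element is a unit or a left zero divisor. So $\mathcal E$ is not such a ring, and Theorem~\ref{t:density} shows $\dim_\Delta U=\infty$.

Now let $N\ge1$. By Theorem~\ref{t:density}, the module $U^N$ is generated by a single vector $\mathbf u$. Choose $c$ with $E^N\subseteq(k\mathbf u)_c$. Then
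\[
(E_n)^N\subseteq(k\mathbf u)_{n+c}\qquad\text{for all }n.
\]
Apply $x'$ in each coordinate and take $k(\chi')$-spans. If $d_n$ is the dimension in the statement, we obtain
\[
Nd_n\le|T_0|(2n+2c+1)^s.
\]
Hence $\limsup_nd_n/n^s\le2^s|T_0|/N$. As $N$ was arbitrary, the claim follows.
\end{proof}

Let $B\le G$ be the preimage of $A$, and let $G_1\le G$ be the preimage of $\Z^s\le T$. Choose $\tau_1,\dots,\tau_s\in G_1$ mapping to the standard basis $e_1,\dots,e_s$ of $G_1/B=\Z^s$. Put
\[
\tau(t)=\tau_1^{t_1}\cdots\tau_s^{t_s}\quad(t\in\Z^s)\qquad\text{and}\qquad W_n=\{-n,\dots,n\}^s.
\]

\begin{proposition}\label{p:choice}
Let $S\subseteq V$ be finite. There is a submodule $V'\subseteq V$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{c:exist} Some eigenfunctional $(x,\chi)$ on $V$ satisfies $x(V')=0$ and $x(V_1)\ne0$.
\item\label{c:small} For every eigenfunctional $(x',\chi')$ on $V$ with $x'(V')=0$, the elements
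\[
x'(\tau(t)\kappa)\qquad(t\in W_n,\ \kappa\in S)
\]
span a $k(\chi')$-vector space of dimension $o(n^s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite-dimensional subspace $E\subseteq V$ with $E+V_1=V$ that contains $S$ and generators of the module $V_0$ from Lemma~\ref{l:top}.

\emph{First suppose $kQ\cdot E\ne V$.} Put $V'=kQ\cdot E$. By Lemmas~\ref{l:top} and~\ref{l:exist}, there is a nonzero eigenfunctional on $V/V'$. It is nonzero on $V_1$, because $V'+V_1=V$. All the elements in \ref{c:small} are zero.

\emph{Now suppose $kQ\cdot E=V$.} Take a finite symmetric generating set of $G$ containing the $\tau_i$. Choose a finite-dimensional subspace $E'\subseteq V_1$ with $gE\subseteq E+E'$ for all $g$ in this set. Then $E+kQ\cdot E'$ is a submodule, hence equals $V$. So $V_1=(E\cap V_1)+kQ\cdot E'$ is finitely generated. Let $V'$ be a maximal submodule of $V_1$.

By Lemma~\ref{l:exist}, there is a nonzero eigenfunctional $(x,\chi)$ on $V_1$ that vanishes on $V'$. We extend it to $V$. The annihilator $\mathfrak a\subseteq R$ of $V/V_1$ is $Q$-invariant and has finite codimension. So only finitely many characters with values in a given field vanish on $\mathfrak a$. The orbit of $\chi$ is infinite by Lemmas~\ref{l:infinite} and~\ref{l:distinct}. Hence $\chi(\omega)\ne0$ for some $\omega\in\mathfrak a$, and $v\mapsto\chi(\omega)^{-1}x(\omega v)$ is the required extension. This proves \ref{c:exist}.

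Induction along the word $\tau(t)$ gives $\tau(t)E\subseteq E+E'_n$ for $t\in W_n$. So \ref{c:small} follows from Lemma~\ref{l:growth}, applied to the image of $E'$ in $V_1/V'$.
\end{proof}

\section{Triangular Representations}

By Lemma~\ref{l:index}, we can write
\[
G_1=\langle g_1\rangle\cdots\langle g_r\rangle.
\]
Let $d_i\in\Z^s$ be the image of $g_i$. Let $Y\subseteq B$ be the finite set consisting of the elements $g_i\tau(d_i)^{-1}$ and all commutators $[\tau_i^{\pm1},\tau_j^{\pm1}]$. Define
\[
B_n=\big\langle\,\tau(t)\,y\,\tau(t)^{-1}:t\in W_n,\ y\in Y\,\big\rangle\le B.
\]

\begin{lemma}\label{l:section}
There is a constant $c$ such that $\tau(t)g_i\in B_{n+c}\,\tau(t+d_i)$ for all $i$, all $n$, and all $t\in W_n$.
\end{lemma}

\begin{proof}
Let $t\in W_n$ and $\sigma=\tau_j^{\pm1}$. Write $\tau(t)=uv$ with $u=\tau_1^{t_1}\cdots\tau_j^{t_j}$. Then
\[
\tau(t)\sigma=u[v,\sigma]u^{-1}\cdot\tau(t\pm e_j).
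\]
By \eqref{eq:comm}, the first factor is a product of conjugates of elements of $Y$ by prefixes of the word $\tau(t)$. Each such prefix is $\tau(t')$ for some $t'\in W_n$. Thus $\tau(t)\sigma\in B_n\tau(t\pm e_j)$. Since $g_i\in Y\tau(d_i)$, the claim follows by applying this to each letter of $\tau(d_i)$ in turn.
\end{proof}

We now choose the set $S$ to which Proposition~\ref{p:choice} will be applied. For $y\in Y$ and $j\in\Z$, put $y_j=\tau_s^jy\tau_s^{-j}$.

\begin{lemma}\label{l:recurrence}
For each $y\in Y$, there are $e\ge1$ and integers $c_0,\dots,c_e$ with greatest common divisor $1$ such that $c_e\ne0$ in $k$ and $y_0^{c_0}y_1^{c_1}\cdots y_e^{c_e}\in K$.
\end{lemma}

\begin{proof}
Regard $A$ as a $\Z[z]$-module, with $z$ acting as $\tau_s$. Let $\mathfrak b$ be the annihilator of $yK$. Since $\Z[z]/\mathfrak b$ is minimax, it does not map onto any $\F_\ell[z]$. So there are $f_1,\dots,f_l\in\mathfrak b$ whose coefficients together generate the unit ideal of $\Z$.

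Let $\Lambda'=\langle\Lambda,yK\rangle$. For some $\pi$-number $m$, the element $mz$ maps the finitely generated group $\Lambda'$ into itself. By the Cayley--Hamilton theorem, $\mathfrak b$ contains a polynomial $f_{l+1}$ whose leading coefficient is a power of $m$. Now take $\sum_ic_iz^i=\sum_{j=1}^{l+1}z^{n_j}f_j$, where $0<n_1<\dots<n_{l+1}$ are so far apart that the degree ranges of the summands are disjoint.
\end{proof}

Fix such integers for each $y\in Y$. Let $S\subseteq K$ consist of the elements
\begin{equation}\label{eq:relators}
y_0^{c_0}\cdots y_e^{c_e}\qquad\text{and}\qquad[y_i,y_e]\quad(0\le i<e)
\end{equation}
for all $y\in Y$. Fix $V'$ and $(x,\chi)$ as in Proposition~\ref{p:choice}. We may assume that $x$ takes values in an algebraically closed field $F$.

\begin{definition}
Let $F'\supseteq k$ be a field. A homomorphism
\[
\rho'\colon B\to\GL_2(F'),\qquad b\mapsto\begin{pmatrix}\chi'(bK)&\delta'(b)\\0&1\end{pmatrix},
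\]
is \defit{admissible} if there is an eigenfunctional $(x',\chi')$ on $V$, possibly zero, with $x'(V')=0$ and $\delta'|_K=x'|_K$.
\end{definition}

For a set $Z$ of matrices, let $k(Z)$ be the field generated by their entries.

\begin{lemma}\label{l:thin}
If $\rho'$ is admissible, then $\trdeg_kk(\rho'(B_n))=o(n^s)$.
\end{lemma}

\begin{proof}
Let $L_n$ be the field generated over $k(\chi')$ by the elements $x'(\tau(t)\kappa)$ with $t\in W_n$ and $\kappa\in S$. By \eqref{eq:char} and Proposition~\ref{p:choice}\ref{c:small}, we have $\trdeg_kL_n=o(n^s)$.

Fix $y\in Y$ and $t'\in\{-n,\dots,n\}^{s-1}$. For $j\in\Z$, write
\[
\rho'\big(\tau(t',j)\,y\,\tau(t',j)^{-1}\big)=\begin{pmatrix}\alpha_j&\beta_j\\0&1\end{pmatrix}.
\]
All $\alpha_j$ lie in $L_n$. There are $O(n^{s-1})$ choices of $(y,t')$. So it suffices to show that $\beta_{-n},\dots,\beta_n$ generate a field of transcendence degree at most $e+1$ over $L_n$.

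Lemma~\ref{l:recurrence} gives
\begin{equation}\label{eq:alpha}
\alpha_j^{c_0}\alpha_{j+1}^{c_1}\cdots\alpha_{j+e}^{c_e}=1\qquad(j\in\Z).
\end{equation}
Let $\mathcal I$ be the set of all $j\in\Z$ with $\alpha_j=\dots=\alpha_{j+e-1}=1$. We claim that $\mathcal I$ is an interval, possibly empty or unbounded. Let $j<j'$ lie in $\mathcal I$, and replace every $\alpha_i$ with $i<j$ or $i\ge j'+e$ by $1$. The new sequence has finite support and still satisfies \eqref{eq:alpha}. Suppose that it is nontrivial. Then the group generated by its terms maps onto $\Z/\ell\Z$ for some prime $\ell$. We obtain a nonzero, finitely supported, two-sided sequence in $\F_\ell$ satisfying the linear recurrence with coefficients $c_i$. This is impossible, since not all $c_i$ are divisible by $\ell$. The claim follows.

Now let $-n\le j\le n-e$, and conjugate the elements \eqref{eq:relators} by $\tau(t',j)$. If $j\notin\mathcal I$, choose $0\le i<e$ with $\alpha_{j+i}\ne1$. Evaluating $\rho'$ on the conjugate of $[y_i,y_e]$ shows
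\[
(\alpha_{j+i}-1)\beta_{j+e}-(\alpha_{j+e}-1)\beta_{j+i}\in L_n.
\]
If $j,j+1\in\mathcal I$, then $\alpha_j=\dots=\alpha_{j+e}=1$, and the first element in \eqref{eq:relators} gives
\[
c_0\beta_j+\dots+c_e\beta_{j+e}\in L_n.
\]
In both cases $\beta_{j+e}\in L_n(\beta_j,\dots,\beta_{j+e-1})$. The only index not covered is the largest element of $\mathcal I$, if there is one. So the first $e$ terms and at most one further term generate $L_n(\beta_{-n},\dots,\beta_n)$ over $L_n$.
\end{proof}

\begin{lemma}\label{l:extend}
The eigenfunctional $(x,\chi)$ comes from an admissible homomorphism $\rho\colon B\to\GL_2(F)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:distinct}, there is $b_0\in B$ with $\chi(b_0K)\ne1$. Since $B/K$ is abelian, we may define
\[
\delta(b)=\frac{x([b_0,b])}{\chi(b_0K)-1}\qquad(b\in B).
\]
Then \eqref{eq:comm} gives $\delta(bb')=\delta(b)+\chi(bK)\delta(b')$, and $\delta(b)=x(b)$ for $b\in K$.
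\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first produce a generic element of $K$.

\begin{lemma}\label{l:generic}
There is a sequence $(w_j)_{j\ge1}$ in $K$ such that, for every nonzero polynomial $f\in k[X_t:t\in\Z^s]$, we have $f\big((x(\tau(t)w_j))_t\big)\ne0$ for all large $j$.
\end{lemma}

\begin{proof}
The functions $x^{\tau(t)}\colon K\to F$ are additive and nonzero. Under the action of $A$, they transform by the distinct characters $\chi^{\tau(t)}$. If $k=\F_p$, their $p^e$-th powers also transform by pairwise distinct characters (Lemma~\ref{l:distinct}). So all these functions are linearly independent. By Theorem~\ref{t:artin}, the $x^{\tau(t)}$ satisfy no nontrivial polynomial relation. Enumerate the nonzero polynomials as $f_1,f_2,\dots$, and choose $w_j$ so that $f_1\cdots f_j$ does not vanish at the corresponding point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
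We derive a contradiction from the assumption made in Section~\ref{sec:minimal}. Fix a nonprincipal ultrafilter on the positive integers, and denote ultrapowers by a star. We keep the symbols $x$, $\chi$, $\rho$ for the induced maps on ultrapowers. For $h\in{}^*G$, define
\[
\rho^h\colon{}^*B\to\GL_2({}^*F),\qquad b\mapsto\rho(hbh^{-1}).
\]
The restriction of $\rho^h$ to $B$ is admissible. Indeed, $v\mapsto x(hv)$ and $a\mapsto\chi^h(a)=\chi(hah^{-1})$ form an eigenfunctional on $V$ with values in ${}^*F$, and it vanishes on the submodule $V'$.

Let $w\in{}^*K$ be the class of the sequence from Lemma~\ref{l:generic}. The elements $x(\tau(t)w)$, for $t\in\Z^s$, are algebraically independent over $k$. The upper right entry of $\rho([\tau(t),w])$ is $x(\tau(t)w)-x(w)$. Therefore
\begin{equation}\label{eq:lower}
\trdeg_kk\big(\rho([\tau(t),w]):t\in W_n\big)\ge(2n+1)^s-1.
\end{equation}

Since $K\subseteq G_1$, we can write $w=\gamma_1\cdots\gamma_r$ with $\gamma_i=g_i^{\nu_i}$ and $\nu_i\in{}^*\Z$. Put $h_i=\gamma_1\cdots\gamma_i$ and $h_0=1$. By \eqref{eq:comm},
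\begin{equation}\label{eq:product}
\rho([\tau(t),w])=M_1(t)\cdots M_r(t),\qquad\text{where }M_i(t)=\rho^{h_{i-1}}([\tau(t),\gamma_i]).
\end{equation}
Take $c$ as in Lemma~\ref{l:section}, and let $F_n$ be the compositum of the fields $k(\rho^{h_i}(B_{n+c}))$ for $0\le i\le r$. By Lemma~\ref{l:thin}, we have $\trdeg_kF_n=o(n^s)$. We claim that, for each $i$,
\begin{equation}\label{eq:factor}
\trdeg_{F_n}F_n\big(M_i(t):t\in W_n\big)=O(n^{s-1}).
\end{equation}

\emph{First suppose $d_i\ne0$.} For $t\in W_n$, write $\tau(t)g_i=b\,\tau(t+d_i)$ with $b\in B_{n+c}$. Since $g_i$ commutes with $\gamma_i$, we have
\[
[\tau(t),\gamma_i]=[\tau(t)g_i,\gamma_i]=b\,[\tau(t+d_i),\gamma_i]\cdot\gamma_ib^{-1}\gamma_i^{-1}.
\]
Applying $\rho^{h_{i-1}}$ gives
\[
M_i(t)=\rho^{h_{i-1}}(b)\;M_i(t+d_i)\;\rho^{h_i}(b)^{-1}.
\]
The two outer matrices have entries in $F_n$. So the field in \eqref{eq:factor} is generated over $F_n$ by those $M_i(t)$ with $t\in W_n$ and $t+d_i\notin W_n$. There are $O(n^{s-1})$ such $t$.

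\emph{Now suppose $d_i=0$.} Then $g_i\in Y$. Put $b_t=\tau(t)g_i\tau(t)^{-1}$, so that $b_t\in B_n$ for $t\in W_n$ and $[\tau(t),\gamma_i]=b_t^{\nu_i}b_0^{-\nu_i}$. Let $(\alpha,\beta)\in F_n^2$ be the first row of $\rho^{h_{i-1}}(b_t)$. The first row of $\rho^{h_{i-1}}(b_t^{\nu_i})$ is
\[
\Big(\alpha^{\nu_i},\ \frac{\alpha^{\nu_i}-1}{\alpha-1}\,\beta\Big)\quad\text{if }\alpha\ne1,\qquad\text{and}\qquad(1,\ \nu_i\beta)\quad\text{if }\alpha=1.
\]
For every $t$, the element $\alpha^{\nu_i}$ is a value of the single character
\[
A\to{}^*F^\times,\qquad a\mapsto\chi^{h_{i-1}}(a)^{\nu_i}.
\]
So it suffices to adjoin to $F_n$ the values of this character and the image of $\nu_i$ in ${}^*F$. By \eqref{eq:char}, this adds at most $r_0(A)+1$ to the transcendence degree. This proves \eqref{eq:factor}.

By \eqref{eq:product} and \eqref{eq:factor}, the left-hand side of \eqref{eq:lower} is $o(n^s)$. For large $n$, this contradicts \eqref{eq:lower}.
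\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

Among finitely generated torsion-free nilpotent-by-metabelian groups, bounded generation is equivalent to finite rank. If a nilpotent-by-metabelian group is a counterexample to the question of Pyber and Segal, then its largest normal torsion subgroup has infinite rank. Two cases of the question seem to be the natural next steps.

\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{If $G$ has BG and derived length three, does $G_\tor$ have finite rank?} For $p\in\pi(G/G'')$, the eigenfunctionals on which our proof rests need not exist (Example~\ref{ex:bad}). For the other primes, Theorem~\ref{t:main} bounds the elementary abelian $p$-quotients of $G''$, but it does not address divisible $p$-torsion.

\item \emph{Does every torsion-free soluble group with BG have finite rank?} It would suffice to prove Theorem~\ref{t:main} for $k=\Q$ whenever $G/K$ is soluble of finite torsion-free rank. We used the metabelian hypothesis to find one subgroup $A$ for which both $A$ and $Q/A$ are abelian. The first property provides eigenfunctionals, and the second puts the commutators $[\tau(t),\gamma_i]$ in the domain of $\rho$. In general, one would have to replace the characters of $A$ by infinite-dimensional representations of a nilpotent group.
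\end{enumerate}

\end{document}
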